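\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
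\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Orthogonal grids: a direct proof]{Equidistribution of integer points and their orthogonal grids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Einsiedler and Shapira proved that the primitive integer vectors on a large sphere in $\R^d$ equidistribute jointly with their orthogonal grids, for $d\ge6$ and, under a congruence condition, for $d=4,5$. They deduced this from the $S$-arithmetic theorems of Ratner and of Mozes and Shah. We give a short proof which uses neither these theorems nor a spectral gap. It needs no congruence condition when $d=5$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge4$ and put $n=d-1$. For $D\ge1$ let $\bS^{d-1}(D)$ be the set of primitive $v\in\Z^d$ with $v\cdot v=D$. By Jacobi's four-square theorem this set is non-empty if $d\ge5$, or if $d=4$ and $8\nmid D$. Each such $v$ has a direction $v/\sqrt D\in\bS^{d-1}$ and an \emph{orthogonal grid}. The grid is the lattice $\Z^d\cap v^\perp$ together with a point on its torus, namely the projection to $v^\perp$ of any $w\in\Z^d$ with $v\cdot w=1$.

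To record the grid up to rotation and scaling, let $\ASL_n$ be the group of matrices in $\SL_d$ with last row $e_d^\top$. Choose $k_v\in\SO_d(\R)$ and $g_v\in\SL_d(\Z)$ with $k_vv=\sqrt D\,e_d$ and $v^\top g_v=e_d^\top$, and put $a_D=\operatorname{diag}(D^{-1/2n},\dots,D^{-1/2n},D^{1/2})$. The double coset
\[
[\Delta_v]=\SO_n(\R)\,a_Dk_vg_v\,\ASL_n(\Z)\ \in\ \cY_n=\SO_n(\R)\backslash\ASL_n(\R)/\ASL_n(\Z)
\]
does not depend on these choices. Let $m_{\bS^{d-1}}$ and $m_{\cY_n}$ be the probability measures induced by Haar measure. Aka, Einsiedler and Shapira \cite{AES} conjectured that direction and grid equidistribute jointly whenever $\bS^{d-1}(D)\neq\emptyset$. We prove the following.

\begin{thm}\label{thm:main}
For $d\ge5$ let $\bD=\mathbb N$. For $d=4$ let $\bD=\{D: 8\nmid D,\ p^j\nmid D\}$, where $p^j$ is a fixed power of an odd prime. Then for every $\varphi\in C_c(\bS^{d-1}\times\cY_n)$,
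\[
\frac1{|\bS^{d-1}(D)|}\sum_{v\in\bS^{d-1}(D)}\varphi\Bigl(\frac v{\sqrt D},[\Delta_v]\Bigr)\longrightarrow\int\varphi\,d(m_{\bS^{d-1}}\otimes m_{\cY_n})\qquad(D\to\infty,\ D\in\bD).
\]
\end{thm}

This contains the main theorem of \cite{AES}, which assumes $p\nmid D$ for both $d=4$ and $d=5$.

As in \cite{AES}, we lift the counting measure to a measure $\mu_D$ on a $p$-adic extension of the space, where it is invariant under an orthogonal group in $n$ variables. This group fixes three explicit vectors: $v$ itself, the marked point, and the Gram matrix of the lattice. The proof follows these three vectors to the limit.
\begin{enumerate}
\item[I.] For $\mu_D$ they are rational, of height tending to infinity. A non-divergence estimate, applied with a distorted $p$-adic norm, shows that in the limit the lines they span are almost surely irrational.
\item[II.] If the infinitesimal symmetries of an ergodic component of the limit preserved one of these lines, that line would be rational with positive probability.
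\item[III.] A Lie algebra of symmetries which moves all three lines is the whole Lie algebra.
\end{enumerate}

The proof in \cite{AES} applies the Gorodnik--Oh extension \cite{GO} of the Mozes--Shah theorem \cite{MS}. It therefore rests on the classification of unipotent invariant measures \cite{Rat,MT} and on the linearization method. We use none of these results. We also avoid the maximal subalgebras, the splitting by spinor norm and the comparison of stabilizer weights that occur in \cite{AES}. The only dynamical tools we quote are the ergodic decomposition, Mautner's lemma and two martingale theorems.

The method is still unipotent dynamics, and several ingredients are known arguments, which we prove in full in the form needed. Lemma~\ref{lem:nondiv} is the non-divergence estimate of Kleinbock and Margulis \cite{KM}, which goes back to Margulis and Dani; its $p$-adic form is due to Kleinbock and Tomanov \cite{KT}. Detecting rational vectors by divergence is Dani's idea \cite{Dani}. Lemma~\ref{lem:drift} adapts Einsiedler's short treatment \cite{Ein} of $\SL_2(\R)$-invariant measures, which is based on Ratner's H-principle. Lemma~\ref{lem:rational} uses the idea of Furstenberg's proof \cite{Fur} of the Borel density theorem. Our contribution is the reduction to three vectors, which lets one estimate do the work of both non-divergence and linearization, and the direct definition of $\mu_D$. The short proof of the real semisimple Mozes--Shah theorem in \cite[\S2]{EMV} differs in that it needs a uniform spectral gap from the theory of automorphic forms.

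The study of shapes of sublattices goes back to Maass \cite{Maass}, and $p$-adic unipotent dynamics was applied to definite forms by Ellenberg and Venkatesh \cite{EV}. For lattices without the marked point and $d=4,5$, Einsiedler, R\"uhr and Wirth \cite{ERW} removed the congruence condition and obtained a rate, by a much longer effective argument. Our proof gives no rate. See \cite{AMW,BS} for generalizations of \cite{AES}, and \cite{AES3,Kh,BBR} for $d=3$, which is a different problem and is not treated here.

\section{Notation and plan of the paper}

Fix an odd prime $p$; for $d=4$ it is the prime in Theorem~\ref{thm:main}. Embed $R=\Z[1/p]$ diagonally in $\R\times\Q_p$. Put $\bG=\SO_d\times\ASL_n$ and
\[
G_\infty=\bG(\R),\quad G_p=\bG(\Q_p),\quad G=G_\infty\times G_p,\quad\Gamma=\bG(R),\quad X=G/\Gamma .
\]
An element $g\in G$ has components $g_1,g_2$ in the two factors of $\bG$, and components $g_\infty,g_p$ at the two places. We write $|\cdot|$ for the Euclidean norm of a real vector and for the maximum norm of a $p$-adic one. For a rational vector space $F$ we put $F_p=F\otimes\Q_p$. Proportions always refer to Haar measure.

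Besides the ergodic decomposition, Mahler's criterion and the fact that closed subgroups of $p$-adic Lie groups are Lie subgroups, we use four standard facts.

\begin{enumerate}
\item[(A)] $\Gamma$ is a lattice in $G$ and projects densely to $G_\infty$. The quotient $\SO_d(\R\times\Q_p)/\SO_d(R)$ is compact, and $\ASL_n(\Q_p)=\ASL_n(\Z_p)\ASL_n(R)$. See \cite{PR}. We write $m_X$ for the Haar probability measure on $X$.
\item[(B)] (Mautner; see \cite[II.3]{Mar}.) Say that $\tau$ \emph{contracts} $g$ if $\tau^kg\tau^{-k}\to1$ as $k\to\infty$ or as $k\to-\infty$. In a continuous unitary representation, a vector fixed by $\tau$ is fixed by every element that $\tau$ contracts. For $\SL_2(\Q_p)$, a vector fixed by the upper or the lower unipotent subgroup is fixed by the whole group.
\item[(C)] For a probability preserving action of $\Q_p$, the averages of a function over the subgroups $p^{-k}\Z_p$ form a reverse martingale. So they satisfy Doob's maximal inequality, and for an ergodic action they converge almost everywhere to the mean.
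\item[(D)] Let $q$ be a vector-valued polynomial on $\Q_p^m$ of degree at most $\kappa$, and let $B$ be a ball. The proportion of $t\in B$ with $|q(t)|<\eps\sup_B|q|$ is at most $C\eps^\alpha$, where $C,\alpha>0$ depend only on $p,m,\kappa$. (For $m=1$, Lagrange interpolation shows that this set cannot contain $\kappa+1$ points whose mutual distances exceed $\eps^{1/\kappa}$ times the radius of $B$. Induct on $m$ using Fubini's theorem.)
\end{enumerate}

In \S\ref{sec:measures} we define the measures $\mu_D$ and state that they equidistribute. This is proved in \S\ref{sec:proof}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:deduce}.

\section{Equidistribution of the $p$-adic lifts}\label{sec:measures}

\subsection{Coordinates at $p$}\label{sec:coords}
Let $V=\Q_p^d$ with the dot product. We write $x\wedge y=xy^\top-yx^\top\in\fso(V)$. Unimodular quadratic $\Z_p$-lattices are classified by rank and determinant \cite[Ch.~8]{Cas}. Hence there is an orthogonal decomposition
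\[
\Z_p^d=\langle f,f'\rangle\perp\langle\ell,\ell'\rangle\perp\Z_p^{d-4},
\]
where $f,f',\ell,\ell'$ are isotropic and $f\cdot f'=\ell\cdot\ell'=1$. Let $T=\SO(\langle\ell,\ell'\rangle)\cong\Q_p^\times$, and let $\tau\in T$ multiply $\ell$ by $p^2$. For $\delta\in\Z_p$ put $v_\delta=f+\frac\delta2f'$, so that $v_\delta\cdot v_\delta=\delta$.

\begin{lem}\label{lem:forms}
\textup{(1)} Every primitive $v\in\Z_p^d$ with $v\cdot v=\delta$ lies in $\SO_d(\Z_p)v_\delta$.

\textup{(2)} The group $\SO(V)$ is generated by $T$ and the elements $\exp(\ell\wedge y)$, $\exp(\ell'\wedge y)$ with $y\perp\ell,\ell'$.
\end{lem}

\begin{proof}
(1) Isotropic vectors span $\Z_p^d$, so there is an isotropic $x'\in\Z_p^d$ with $v\cdot x'=1$. Then $x=v-\frac\delta2x'$ is isotropic and $x\cdot x'=1$. By the classification, some isometry of $\Z_p^d$ sends $x,x'$ to $f,f'$. Exchanging $\ell$ and $\ell'$ corrects its determinant if necessary.

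(2) The exponentials form the unipotent radicals of two opposite parabolic subgroups. These radicals and the Levi subgroup $T\times\SO(\langle\ell,\ell'\rangle^\perp)$ generate $\SO(V)$. For anisotropic $y\perp\ell,\ell'$, the listed elements generate a group containing $\SO(\langle\ell,\ell',y\rangle)\cong\operatorname{PGL}_2(\Q_p)$, and hence the product of the reflections in $y$ and in $\ell+\ell'$. So this group contains all even products of reflections in such vectors $y$, that is, all of $\SO(\langle\ell,\ell'\rangle^\perp)$.
\end{proof}

Let $c_\delta\in\SL_d(\Z_p)$ have as its columns a fixed basis of $\Z_p^d\cap\langle f,f'\rangle^\perp$, followed by $f-\frac\delta2f'$ and $f'$. It depends continuously on $\delta$, and $v_\delta^\top c_\delta=e_d^\top$. Therefore
\[
\iota_\delta(h)=(h,\,c_\delta^{-1}hc_\delta)
\]
embeds the stabilizer of $v_\delta$ in $\SO(V)$ into $G_p$. The image has Lie algebra $\fh_\delta=\iota_\delta(\bigwedge^2v_\delta^\perp)$.

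Put $Y_\delta=\langle\ell,\ell',v_\delta\rangle^\perp$. For $y,y'\in Y_\delta$ we have
\begin{equation}\label{eq:brackets}
\begin{gathered}
[\ell\wedge y,\ell'\wedge y']=-y\wedge y'-(y\cdot y')\,\ell\wedge\ell',\\
[\ell\wedge\ell',\ell\wedge y]=\ell\wedge y,\qquad[\ell\wedge\ell',\ell'\wedge y]=-\ell'\wedge y.
\end{gathered}
\end{equation}
If $\delta\ne0$ or $d\ge5$, then $Y_\delta$ contains an anisotropic vector. In that case \eqref{eq:brackets} shows that $\fh_\delta=[\fh_\delta,\fh_\delta]$, and that $\fh_\delta$ is generated by the nilpotent elements
\begin{equation}\label{eq:generators}
\iota_\delta(\ell\wedge y),\quad\iota_\delta(\ell'\wedge y),\qquad y\text{ in a basis of }Y_\delta .
\end{equation}

\subsection{The measures}
For $D\in\bD$ put $\omega_D=(a_D^{-1},c_D)\in\SL_d(\R\times\Q_p)$ and
\[
\Phi(g)=g_1^{-1}\omega_Dg_2,\qquad\cO_D=\{g\in G:\Phi(g)\in\SL_d(R)\}.
\]
This set is closed and right $\Gamma$-invariant. It is non-empty: given $v\in\bS^{d-1}(D)$, Lemma~\ref{lem:forms} provides $k\in\SO_d(\Z_p)$ with $kv=v_D$, and then
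\begin{equation}\label{eq:point}
g_\infty=(k_v,\,a_Dk_vg_v),\qquad g_p=(k,\,c_D^{-1}kg_v)
\end{equation}
defines an element of $G$ with $\Phi(g)=g_v$.

For $g\in\cO_D$ put $\gamma=\Phi(g)$, and define a primitive vector $v\in R^d$ by $v^\top\gamma=e_d^\top$. Then
\begin{equation}\label{eq:gv}
g_1v=(\omega_D^{-1})^\top e_d=(\sqrt D\,e_d,\,v_D).
\end{equation}
If $g_1$ stays in a compact set, then $v$ stays in a finite set. Moreover $v$ determines the coset $\gamma\ASL_n(R)$, and $g_2=\omega_D^{-1}g_1\gamma$. So $\cO_D/\Gamma$ is compact, by (A).

The non-empty fibres of $\Phi$ are the orbits $L_Dg$ of the unimodular group
\[
L_D=\{(h,\,\omega_D^{-1}h\omega_D):h\in\SO_d(\R\times\Q_p)\text{ fixes }(\sqrt D\,e_d,v_D)\}.
\]
Give each fibre in $\cO_D$ the same Haar measure of $L_D$, and add these measures. The sum is locally finite, right $\Gamma$-invariant and left $L_D$-invariant. It descends to a finite measure on $X$, which we normalize to a probability measure $\mu_D$.

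\begin{thm}\label{thm:hom}
As $D\to\infty$ in $\bD$, the measures $\mu_D$ converge weakly to $m_X$.
\end{thm}

\subsection{Three invariant vectors}\label{sec:three}
We use three representations $E$ of $\bG$. The first two are $\Q^d$, with $g$ acting by $g_1$ and by $g_2$ respectively. The third is the space of symmetric $n\times n$ matrices, with $g$ acting by $A\mapsto(\bar g^{-1})^\top A\bar g^{-1}$, where $\bar g$ is the upper left $n\times n$ block of $g_2$. Each has an obvious integral basis, and $\bG$ acts with determinant one.

Let $g\in\cO_D$, with $\gamma$ and $v$ as above, and let $M$ be the upper left $n\times n$ block of $\gamma^\top\gamma$. We attach to $g$ a vector $\xi\in E(R)$ and a linear form $\xi^*$ on $E(R)$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
E&\xi&\xi^*&g_\infty\xi&\xi^*g_\infty^{-1}\\\hline
\text{first}&v&v^\top&\sqrt D\,e_d&\sqrt D\,e_d^\top\\
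\text{second}&\gamma^{-1}v&e_d^\top&De_d&e_d^\top\\
\text{third}&M&A\mapsto\tr(A\adj M)&D^{1/n}I&D^{1-1/n}\tr
\end{array}
\]
Define $\xi_\delta$ and $\xi_\delta^*$ by the same formulas, with $(v_\delta,c_\delta)$ in place of $(v,\gamma)$. They depend continuously on $\delta\in\Z_p$ and are $\fh_\delta$-invariant. The identities $g_1\gamma=\omega_Dg_2$ and \eqref{eq:gv} give the last two columns of the table, and also
\[
g_p\xi=\xi_D,\qquad\xi^*g_p^{-1}=\xi_D^*.
\]

Modulo any prime of $R$ the matrix $\gamma^\top\gamma$ is invertible, so $M$ has rank at least $n-1$. Thus $M$ and $\adj M$ are primitive. It follows that $\xi$ and $\xi^*$ are primitive over $R$, except that in the third row $\xi^*$ may be twice a primitive form. The same argument over $\Z_p$ gives $|\xi_\delta|=|\xi_\delta^*|=1$.

For $\delta\ne0$ we have $E_p=\Q_p\xi_\delta\oplus\ker\xi_\delta^*$. The second summand is the standard representation of $\fh_\delta\cong\fso(v_\delta^\perp)$ or its traceless symmetric square, and is irreducible since $n\ge3$. Hence
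\begin{equation}\label{eq:irred}
\text{for $\delta\ne0$, the $\fh_\delta$-invariant subspaces of $E_p$ are $0$, $\Q_p\xi_\delta$, $\ker\xi_\delta^*$ and $E_p$.}
\end{equation}

\section{Proof of Theorem \ref{thm:hom}}\label{sec:proof}

By compactness it suffices to consider a sequence $D\to\infty$ in $\bD$ along which $D\to\delta$ in $\Z_p$ and $\mu_D\to\mu$ against $C_c(X)$, and to show that $\mu=m_X$. Note that $\delta\ne0$ if $d=4$. For each of the three representations, let
\[
X_E=\{g\Gamma\in X:\ g_pE\cap\Q_p\xi_\delta\ne0\}
\]
be the set where the line $\Q_p\xi_\delta$ is rational.

\subsection{Step I: The three lines are irrational in the limit}

\begin{prop}\label{prop:irrational}
We have $\mu(X)=1$, and $\mu(X_E)=0$ for each $E$.
\end{prop}

For a subspace $F\subset E$ let $w_F$ be the exterior product of a basis of $F\cap E(\Z)$. For $g\in\SL(E)(\R\times\Q_p)$ put
\[
\psi_F(g)=|g_\infty w_F|\,|g_pw_F| .
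\]
This is unchanged if $w_F$ is multiplied by a unit of $R$. We have $\psi_0=\psi_E=1$, and $\psi_{F+F'}\le\psi_F\psi_{F'}$ when $F\cap F'=0$. For each $g$ only finitely many $F$ have $\psi_F(g)<1$, because $R$ is discrete in $\R\times\Q_p$.

\begin{lem}\label{lem:nondiv}
Let $h:\Q_p^m\to\SL(E_p)$ be a polynomial map of degree at most $\kappa$. Fix $g$, and write $\psi_F(t)=\psi_F(h(t)g)$. Suppose that each $\psi_F$ takes some value $\ge1$. Then for every large ball $B$ about $0$ and every $\eps\in(0,1)$, the proportion of $t\in B$ with $\psi_F(t)<\eps$ for some line $F$ is at most $C\eps^\alpha$. Here $C,\alpha>0$ depend only on $p,m,\kappa,\dim E$.
\end{lem}

\begin{proof}
Take $B$ so large that $\sup_B\psi_F\ge1$ for all $F$. For $t\in B$, let $B=B_0\supset B_1\supset\cdots$ be the balls containing $t$, the radius dropping by a factor $p$ each time. We build a flag, starting from $\{0,E\}$. Call a subspace \emph{admissible} if it is not in the current flag but can be inserted in it. At stage $i=1,2,\dots$, as long as some admissible $F$ has $\sup_{B_i}\psi_F<1$, insert the first such $F$ in a fixed enumeration.

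If $F$ is inserted at stage $i$, then $\sup_{B_{i-1}}\psi_F\ge1$. By (D), the proportion of $B_i$ on which $\psi_F<\eps$ is $O(\eps^\alpha)$. Everything up to stage $i$ depends only on $B_i$, so for each $j$ the balls at which a $j$-th insertion occurs are disjoint. There are fewer than $\dim E$ insertions. So for all $t$ outside a proportion $O(\eps^\alpha)$ of $B$, the members $F$ of the final flag satisfy $\eps\le\psi_F(t)\le1$. By continuity, the subspaces that remain admissible satisfy $\psi_F(t)\ge1$.

Take such a $t$ and any line $F'$. Let $F$ be the largest member of the flag not containing $F'$. Then $F+F'$ is either in the flag or admissible, so $\eps\le\psi_{F+F'}(t)\le\psi_F(t)\psi_{F'}(t)\le\psi_{F'}(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irrational}]
Since $\dim E\ge3$, there is $b\in\SL(E_p)$ with $b\xi_\delta=p\xi_\delta$ and $\xi_\delta^*b=p\xi_\delta^*$. For $k\ge0$ consider the open set
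\[
\Omega_{k,\eps}=\{g\Gamma:\ \psi_F(b^kg)<\eps\text{ for some line }F\subset E\}.
\]
We claim that, with $C,\alpha$ independent of $k$,
\begin{equation}\label{eq:omega}
\mu_D(\Omega_{k,\eps})\le C\eps^\alpha\quad\text{for all large $D$ in the sequence.}
\end{equation}

Let $N_1,\dots,N_m$ be the generators \eqref{eq:generators} of $\fh_D$, and put $h(t)=\exp(t_1N_1)\cdots\exp(t_mN_m)$. This is a polynomial of bounded degree whose values preserve $\mu_D$. We check the hypothesis of Lemma~\ref{lem:nondiv} for $b^kh(t)$ and any $g\in\cO_D$. Let $F\ne0,E$. If $h(t)g_pw_F$ is non-constant, then $\psi_F(t)$ is unbounded. Otherwise $g_pF_p$ is $\fh_D$-invariant, so $F=\Q\xi$ or $F=\ker\xi^*$ by \eqref{eq:irred}. For large $D$ we have $|b^k\xi_D|=p^{-k}$ and $|\xi_D^*b^{-k}|=p^k$. The table then gives
\[
\psi_{\Q\xi}(b^kg)\ge p^{-k}D^{1/n}\ge1,\qquad\psi_{\ker\xi^*}(b^kg)\ge p^k\ge1
\]
for large $D$. (The possible factor $2$ in the third row is absorbed by $D^{1-1/n}$.) So the lemma applies. Integrating it over $g\Gamma$ against $\mu_D$ and letting $B$ grow proves \eqref{eq:omega}.

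For the second representation, the complement of $\Omega_{0,\eps}$ is compact. Indeed, by (A) we may take $g_{2,p}\in\ASL_n(\Z_p)$. Then the lattice $g_{2,\infty}\Z^n$ has no non-zero vector shorter than $\eps$, and Mahler's criterion applies; the $\SO_d$ factor and the torus of marked points are compact. Thus \eqref{eq:omega} gives $\mu(X)=1$.

Since $\Omega_{k,\eps}$ is open, \eqref{eq:omega} also gives $\mu(\Omega_{k,\eps})\le C\eps^\alpha$. As $b$ shrinks $\xi_\delta$, each point of $X_E$ lies in $\Omega_{k,\eps}$ for all large $k$. Hence $\mu(X_E)\le C\eps^\alpha$ for every $\eps>0$.
\end{proof}

\subsection{Step II: The symmetries of an ergodic component move the three lines}
For the rest of \S\ref{sec:proof} we abbreviate $v_\delta,\xi_\delta,\iota_\delta,\fh_\delta,Y_\delta$ to $v,\xi,\iota,\fh,Y$. For computations in the Lie algebra $\fg$ of $G_p$ we conjugate the second factor by $c_\delta$. Then $\iota$ is the diagonal embedding, and
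\[
\fg=\fg_1\oplus\fg_2,\qquad\fg_1=\fso(V),\qquad\fg_2=\{Z\in\fsl(V):v^\top Z=0\}.
\]
The three lines $\Q_p\xi$ become $\Q_pv$ acted on through $\fg_1$, the same line acted on through $\fg_2$, and the multiples of the dot product among the symmetric bilinear forms on $v^\perp$.

Put $W=v^\perp$ if $\delta\ne0$. If $\delta=0$ put $W=\langle f,f'\rangle^\perp$, so that $v^\perp=W\oplus\Q_pv$. In both cases $W$ is non-degenerate and contains $\ell,\ell'$. Also $\dim W\ge3$; this is what the condition on $D$ for $d=4$ is for. So $\fh_0=\iota(\fso(W))\subset\fh$ is semisimple. Let $\fz$ be its centralizer in $\fg$. In each of the three representations,
\begin{equation}\label{eq:fixed}
\text{the vectors killed by $\fh$ form the line $\Q_p\xi$, and $\fz$ preserves this line.}
\end{equation}
Indeed, a vector of $V$ killed by $\bigwedge^2v^\perp$ is orthogonal to $v^\perp$. An invariant form on $v^\perp$ is a multiple of the dot product on $W$; if $\delta=0$ it has $v$ in its radical, since $\fh v=0$ and $\fh v^\perp=v^\perp$. Finally, each component of an element of $\fz$ is scalar on $W$ and maps $v$ into $W^\perp\cap v^\perp\subset\Q_pv$.

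Let $H$ be the closed subgroup of $G_p$ generated by $\iota(\exp(\ell\wedge y))$ and $\iota(\exp(\ell'\wedge y))$ for $y\in Y$. These elements, and those of $\iota(T)$, are limits of elements of $L_D$. So $\mu$ is invariant under $H$ and $\iota(T)$.

Let $\mathcal N$ be the set of elements $\iota(\ell\wedge y)$, $\iota(\ell'\wedge y)$ with $y$ in an orthogonal basis of $Y\cap W$. By \eqref{eq:brackets} it generates $\fh_0$. For such $y$, the two one-parameter groups are the images of the upper and lower unipotent subgroups under a homomorphism $\SL_2(\Q_p)\to H$. Its image contains $\iota(\tau)$, which contracts the generators of $H$. By (B), every $H$-ergodic probability measure is therefore ergodic for each flow $u_N(t)=\exp(tN)$, $N\in\mathcal N$.

Let $\nu$ be an $H$-invariant and ergodic probability measure on $X$. Let $S$ be its stabilizer in $G_p$, a closed subgroup with Lie algebra $\fs\supset\fh$. Fix one of the three representations and put $P=\{g\in G:g_p\xi\in\Q_p\xi\}$.

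\begin{lem}\label{lem:drift}
If $\fs$ preserves $\Q_p\xi$, then some $P$-orbit has positive $\nu$-measure.
\end{lem}

\begin{proof}
Let $\fr$ be an $\fh_0$-invariant complement to $\fs$ in $\fg$. Choose a small compact open subgroup $S_0\subset S$ and a small ball $\fr_0=\{r\in\fr:|r|\le\rho\}$. We may assume that $(r,s)\mapsto\exp(r)s$ is an analytic isomorphism from $\fr_0\times S_0$ onto an open subset of $G_p$, and that $S\cap\exp\fr_0=\{1\}$. By the hypothesis and \eqref{eq:fixed}, we may also assume that $S_0$ and $\exp(\fz\cap\fr_0)$ lie in $P$.

By (C) there is a compact set $K$, of measure as close to $1$ as we wish, whose points are generic for $\nu$ under every $u_N$. Let $K_1$ be the set of $x$ such that, for all $N\in\mathcal N$ and $k\ge0$, we have $u_N(t)x\in K$ for at least $3/4$ of the $t\in p^{-k}\Z_p$. By Doob's inequality we can arrange $\nu(K_1)>1/2$. By Fubini's theorem, the set
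\[
K_2=\{x:\ sx\in K_1\text{ for more than half of the }s\in S_0\}
\]
then has positive measure. It suffices to find a neighbourhood $O$ of $1$ in $G$ such that $g\in O$ and $x,gx\in K_2$ imply $g\in P$. For then any $x\in K_2$ with $\nu(K_2\cap Ox)>0$ has $\nu(Px)>0$.

Suppose there is no such $O$. Then there are sequences $g\to1$ and $x$, whose index we suppress, with $g\notin P$ and $x,gx\in K_2$. For $s\in S_0$ write $sg_p=\exp(r)s'$ with $r\in\fr_0$ and $s'\in S_0$. Here $s'$ is analytic in $(s,g_p)$ and equals $s$ when $g_p=1$. So for $g$ near $1$ the map $s\mapsto s'$ is a bijection of $S_0$ with Jacobian of absolute value one, and it preserves Haar measure. Hence for some $s$ both $x'=s'x$ and $x''=sgx$ lie in $K_1$. We have
\[
x''=g_\infty\exp(r)x',\qquad r\to0 .
\]
Also $r\notin\fz$, since $g_p=s^{-1}\exp(r)s'$ is not in $P$. Passing to a subsequence, $[N,r]\ne0$ for a fixed $N\in\mathcal N$.

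The polynomial $q(t)=\operatorname{Ad}(u_N(t))r$ is non-constant and takes values in $\fr$. Let $B=p^{-k}\Z_p$ be the largest ball about $0$ on which $|q|\le\rho$; then $k\to\infty$. Applying (D) to $p^{-1}B$ gives a fixed $\eps>0$ such that $|q(t)|\ge\eps\rho$ for at least $3/4$ of the $t\in B$. So we can choose $t\in B$ with $|q(t)|\ge\eps\rho$ and $u_N(t)x',u_N(t)x''\in K$. For this $t$,
\[
u_N(t)x''=g_\infty\exp(q(t))\,u_N(t)x',\qquad[N,q(t)]=q'(t)=O(p^{-k}).
\]
The last estimate holds because $q$ has bounded degree and is bounded on a ball of radius $p^k$.

In the limit we obtain $r_*\in\fr_0\setminus\{0\}$ with $[N,r_*]=0$, and a point $x_*\in K$ with $\exp(r_*)x_*\in K$. Both points are generic for $u_N$, and $\exp(r_*)$ commutes with $u_N$. Thus $\exp(r_*)$ preserves $\nu$, contradicting $S\cap\exp\fr_0=\{1\}$.
\end{proof}

\begin{lem}\label{lem:rational}
A $P$-orbit of positive $\nu$-measure is contained in $X_E$.
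\end{lem}

\begin{proof}
Let the orbit be $Pg_0\Gamma$, and let $\cA\subset\End(E)$ be the $\Q$-algebra spanned by the image of $\Gamma\cap g_0^{-1}Pg_0$. The assignment $g\Gamma\mapsto g_p\cA_p$, for $g\in Pg_0$, is a well-defined $H$-equivariant map from the orbit to a Grassmannian of $\End(E_p)$. Under a one-parameter unipotent group, every point of a Grassmannian tends to a fixed point as $|t|\to\infty$. So a finite invariant measure is carried by the fixed points. Applying this to the generators \eqref{eq:generators}, we find $g\in Pg_0$ with $\fh g_p\cA_p\subset g_p\cA_p$. Thus $g_p^{-1}\fh g_p\subset\cA_p$.

Let $F\subset E$ be the common kernel of the commutators $AA'-A'A$ with $A,A'\in\cA$. Since $\cA_p$ preserves the line through $g_p^{-1}\xi$, this line lies in $F_p$, and so $F\ne0$. On the other hand $g_pF_p$ is killed by $[\fh,\fh]=\fh$, so it lies in $\Q_p\xi$ by \eqref{eq:fixed}. Hence $g\Gamma\in X_E$, and $X_E$ is $P$-invariant.
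\end{proof}

By Proposition~\ref{prop:irrational}, almost every $H$-ergodic component $\nu$ of $\mu$ gives measure zero to the three sets $X_E$. By the two lemmas, its Lie algebra $\fs$ preserves none of the three lines.

\subsection{Step III: From three lines to the whole group}

\begin{lem}\label{lem:lie}
If a Lie algebra $\fs$ with $\fh\subset\fs\subset\fg$ preserves none of the three lines, then $\fs=\fg$.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $W$, and regard $\fsl(W)$ as a subalgebra of $\fg_2$ acting by zero on $W^\perp$. Fix $Z=(Z_1,Z_2)\in\fs$ with $Z_2v\notin\Q_pv$. Since $Z_2v\in v^\perp$, the vector $w=\pi Z_2v$ is non-zero.

\emph{First, $\fsl(W)\subset\fs$.} There is $Z'\in\fs$ such that the symmetric part of $\pi Z_2'\pi$ is not scalar on $W$. For $\delta\ne0$ this says exactly that the third line is not preserved. For $\delta=0$ take $Z'=[Z,\iota(v\wedge y)]$ with $0\ne y\in W$. Then $\pi Z_2'\pi=wy^\top$, whose symmetric part has rank $1$ or $2$. As an $\fh_0$-module, $\fg$ is the sum of the irreducible module $\Sigma\subset\fsl(W)$ of traceless symmetric operators, and of copies of $\fso(W)$, $W$ and $\Q_p$, which have smaller dimension. Since $Z'$ has a non-zero component in $\Sigma$, we get $\Sigma\subset\fs$. Hence $\fsl(W)=\Sigma+[\Sigma,\Sigma]\subset\fs$.

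\emph{Next, $\fs$ contains $\fl=\{A\in\fg_2:Av=0\}$.} For $\delta\ne0$ we have $\fl=\fsl(W)$. For $\delta=0$, $\fl$ is spanned by $\fsl(W)$ and the elements $vy^\top$, $yv^\top$, $vv^\top$ with $y\in W$. The $\fsl(W)$-modules $W$ and $W^*$ are not isomorphic, as $\dim W\ge3$. So $\fs$ contains the isotypic components $vy^\top$ and $-yv^\top$ of $\iota(v\wedge y)$. It then contains $[vy^\top,yv^\top]=(y\cdot y)vv^\top$.

\emph{Next, $\fg_2\subset\fs$.} For $A\in\fl$, the element $[A,Z]\in\fs\cap\fg_2$ sends $v$ to $Aw$, and $\fl w=v^\perp$. Since evaluation at $v$ embeds $\fg_2/\fl$ in $v^\perp$, the claim follows.

Finally, $\fs=\fs_1\oplus\fg_2$, where $\fs_1\subset\fg_1$ contains $\bigwedge^2v^\perp$, the annihilator of $v$. The space $\fs_1v\subset v^\perp$ is $\fh$-invariant and not contained in $\Q_pv$. So it contains $W$, and for $\delta=0$ it also contains $(v\wedge y)y=(y\cdot y)v$ for $y\in W$. Thus $\fs_1v=v^\perp=\fg_1v$, and $\fs_1=\fg_1$.
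\end{proof}

We can now finish the proof of Theorem~\ref{thm:hom}. The stabilizer in $G_p$ of almost every ergodic component of $\mu$ is open. It contains $\iota(\tau)$, and hence every element contracted by $\iota(\tau)$. So all these elements preserve $\mu$.

In the second factor, use the basis formed by $\ell,\ell'$, a basis of $Y$, and $f'$. The elementary matrices of $\ASL_n(\Q_p)$ with an index corresponding to $\ell$ or $\ell'$ are contracted, and they generate $\ASL_n(\Q_p)$. In the first factor, the unipotent elements of Lemma~\ref{lem:forms}(2) are contracted. As $\mu$ is also $\iota(T)$-invariant, it is invariant under all of $G_p$.

The lift of $\mu$ to $G$ is therefore the product of a measure on $G_\infty$ with the Haar measure of the unimodular group $G_p$. It is right invariant under $G_p\Gamma$, which is dense in $G$ by (A). Hence $\mu=m_X$. \qed

\section{Deducing Theorem \ref{thm:main} from Theorem \ref{thm:hom}}\label{sec:deduce}

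We have $[\Delta_{\gamma v}]=[\Delta_v]$ for $\gamma\in\SO_d(\Z)$. So we may average $\varphi$ over this finite group and assume it is invariant in the first variable. Let $G^\circ=G_\infty\times\bG(\Z_p)$. Its image $\mathcal U\cong G^\circ/\bG(\Z)$ in $X$ is open and closed. Define a bounded continuous function on $X$ by
\[
\tilde\varphi(g\Gamma)=\varphi\bigl(g_{1,\infty}^{-1}e_d,\ \SO_n(\R)g_{2,\infty}\ASL_n(\Z)\bigr)\qquad(g\in G^\circ),
\]
and $\tilde\varphi=0$ outside $\mathcal U$.

For $g\in\cO_D\cap G^\circ$ the matrix $\Phi(g)$ lies in $\SL_d(R)\cap\SL_d(\Z_p)=\SL_d(\Z)$. By \eqref{eq:gv}, it lies in $g_v\ASL_n(\Z)$ for a unique $v\in\bS^{d-1}(D)$. So the sets
\[
\{g\in G^\circ:\Phi(g)=g_v\},\qquad v\in\bS^{d-1}(D),
\]
together form a fundamental domain for $\ASL_n(\Z)$ acting on $\cO_D\cap G^\circ$. Each is the orbit of the point \eqref{eq:point} under the compact group $L_D\cap G^\circ$. Thus they all have the same measure, and on the set indexed by $v$ the function $\tilde\varphi$ equals $\varphi(v/\sqrt D,[\Delta_v])$. Since $\ASL_n(\Z)$ has finite index in $\bG(\Z)$, we obtain the exact identity
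\[
\frac1{|\bS^{d-1}(D)|}\sum_{v\in\bS^{d-1}(D)}\varphi\Bigl(\frac v{\sqrt D},[\Delta_v]\Bigr)=\frac1{\mu_D(\mathcal U)}\int\tilde\varphi\,d\mu_D .
\]
By Theorem~\ref{thm:hom} the right side tends to $m_X(\mathcal U)^{-1}\int\tilde\varphi\,dm_X$, which equals $\int\varphi\,d(m_{\bS^{d-1}}\otimes m_{\cY_n})$. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{AES2}

\bibitem[AES]{AES} M. Aka, M. Einsiedler, U. Shapira, \emph{Integer points on spheres and their orthogonal grids}, J. Lond. Math. Soc. 93 (2016), 143--158; arXiv:1411.1272.

\bibitem[AES2]{AES3} M. Aka, M. Einsiedler, U. Shapira, \emph{Integer points on spheres and their orthogonal lattices}, Invent. Math. 206 (2016), 379--396.

\bibitem[AMW]{AMW} M. Aka, A. Musso, A. Wieser, \emph{Equidistribution of rational subspaces and their shapes}, arXiv:2103.05163.

\bibitem[BS]{BS} M. Bersudsky, U. Shapira, \emph{Linnik's problem in fiber bundles over quadratic homogeneous varieties}, arXiv:2107.02159.

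\bibitem[BBR]{BBR} V. Blomer, F. Brumley, M. Radziwi{\l}{\l}, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[Dan]{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem[Ein]{Ein} M. Einsiedler, \emph{Ratner's theorem on $\SL(2,\R)$-invariant measures}, arXiv:math/0603483.

\bibitem[EMV]{EMV} M. Einsiedler, G. Margulis, A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. 177 (2009), 137--212.

\bibitem[ERW]{ERW} M. Einsiedler, R. R\"uhr, P. Wirth, \emph{Distribution of shapes of orthogonal lattices}, arXiv:1609.03070.

\bibitem[EV]{EV} J. Ellenberg, A. Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. 171 (2008), 257--279.

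\bibitem[Fur]{Fur} H. Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem[GO]{GO} A. Gorodnik, H. Oh, \emph{Rational points on homogeneous varieties and equidistribution of adelic periods}, Geom. Funct. Anal. 21 (2011), 319--392.

\bibitem[Kh]{Kh} I. Khayutin, \emph{Equidistribution on Kuga--Sato varieties of torsion points on CM elliptic curves}, arXiv:1807.08817.

\bibitem[KM]{KM} D. Kleinbock, G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem[KT]{KT} D. Kleinbock, G. Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. 82 (2007), 519--581.

\bibitem[Maa]{Maass} H. Maass, \emph{Spherical functions and quadratic forms}, J. Indian Math. Soc. 20 (1956), 117--162.

\bibitem[Mar]{Mar} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

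\bibitem[MT]{MT} G. Margulis, G. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. 116 (1994), 347--392.

\bibitem[MS]{MS} S. Mozes, N. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems 15 (1995), 149--159.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rat]{Rat} M. Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. 77 (1995), 275--382.

\end{thebibliography}

\end{document}
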